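\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage,amsmath,amssymb,amsthm,tabularx}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{redrule}{Rule}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\pname}[1]{\textnormal{\textsc{#1}}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\F}{\mathcal{F}}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\gain}{gain}
\DeclareMathOperator{\cost}{cost}

\title{Where Edge Modification Becomes Subexponential:\\ A Dichotomy for Cographs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A few edge modification problems, \pname{Threshold Editing} among them, can be solved in time $2^{O(\sqrt k\log k)}+\poly(n)$, where $k$ is the number of modified pairs. Very similar problems are as hard as \pname{3Sat} with $\Theta(k)$ clauses. We locate the border for every hereditary class $\G$ of cographs and for all three operations. Deleting edges to reach $\G$ takes time $2^{O(\sqrt k\log k)}+\poly(n)$, unless $\G$ contains all disjoint unions of three-vertex paths or all disjoint unions of triangles. In those two cases \pname{3Sat} reduces to it with $k$ linear in the number of clauses. Completion obeys the complementary criterion, and editing is fast when deletion and completion both are and hard otherwise. Outside the cographs, we give subexponential algorithms for all three operations and every hereditary class of bounded lettericity, a family that includes the chain graphs.
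\end{abstract}

\section{Introduction}

This paper asks which edge modification problems have subexponential parameterized algorithms. For a fixed hereditary graph class $\G$, the central problem is the following.

\medskip\noindent
\begin{tabularx}{\textwidth}{|l X|}
\hline
\multicolumn{2}{|l|}{$\G$-\pname{Editing}}\\
\textbf{Input:}&An $n$-vertex graph $G$ and an integer $k\ge 0$\\
\textbf{Question:}&Can $G$ be turned into a member of $\G$ by changing at most $k$ adjacencies?\\
\hline
\end{tabularx}

\medskip\noindent
In $\G$-\pname{Deletion} edges may only be removed, and in $\G$-\pname{Completion} they may only be added.

When $\G$ has finitely many forbidden induced subgraphs, Cai's theorem~\cite{cai} solves all three problems in time $2^{O(k)}\poly(n)$. Occasionally $k$ can be replaced by roughly $\sqrt k$. After the results on tournaments~\cite{als} and \pname{Minimum Fill-In}~\cite{fv}, this was shown for completion to trivially perfect and threshold graphs~\cite{dfpv}, and for editing to few cliques~\cite{fkppv} or to few stars or bicliques~\cite{drss}. Drange, Dregi, Lokshtanov and Sullivan~\cite{ddls} showed it for editing to threshold graphs and to chain graphs. In contrast, \pname{3Sat} reduces with a linear parameter to editing to cluster graphs~\cite{ku}, star forests~\cite{drss}, trivially perfect graphs and cographs~\cite{dp}.

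These results were obtained one class at a time. The closest general result is the dichotomy of Aravind, Sandeep and Sivadasan~\cite{ass} for a single forbidden graph, and there the easy cases are all polynomial. The survey of Crespelle, Drange, Fomin and Golovach~\cite{survey} counts an explanation of the subexponential cases among the most interesting open questions on the subject.

Most of the classes just mentioned consist of cographs, that is, they forbid the induced path $P_4$. We give a complete answer for all such classes. Say that $\G$ \emph{packs} a graph $J$ if every disjoint union of copies of $J$ belongs to $\G$. Call $\G$ \emph{wide} if it packs $P_3$ or $K_3$, and \emph{co-wide} if the class $\overline{\G}$ of complements is wide.

\begin{theorem}\label{thm:main}
Let $\G$ be a hereditary class of cographs.
\begin{enumerate}
\item[(a)] The following problems are solvable in time $2^{O(\sqrt k\log k)}+\poly(n)$: $\G$-\pname{Deletion} if $\G$ is not wide, $\G$-\pname{Completion} if $\G$ is not co-wide, and $\G$-\pname{Editing} if $\G$ is neither.
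\item[(b)] In every other case there is a polynomial-time reduction from \pname{3Sat} that maps a formula with $m$ clauses to an instance with $n=O(m)$ and $k=O(m)$.
\end{enumerate}
\end{theorem}

The criterion can be read off the forbidden induced subgraphs. A class fails to be wide exactly when it forbids some induced subgraph of a union of $P_3$'s and also some induced subgraph of a union of triangles. Threshold graphs forbid $2K_2$ and its complement $C_4$, so all three operations are fast. Trivially perfect graphs forbid $C_4$ and pack $P_3$, so only completion is. The same holds for $K_t$-free cographs, for every $t\ge3$.

We state the lower bounds as reductions because recent manuscripts announce $2^{o(m)}$-time algorithms for \pname{3Sat}, contrary to the Exponential Time Hypothesis. See~\cite{kpsxz,fs} for an account and for the resulting $2^{o(k)}\poly(n)$-time algorithms for \pname{Cluster Editing}. Those algorithms save less than any power of $k$ in the exponent. If \pname{3Sat} has no $2^{O(m^{1-\varepsilon})}$-time algorithm for any $\varepsilon>0$, then Theorem~\ref{thm:main} and Cai's theorem give a gap: for each of our problems, the infimum of the exponents $\alpha$ admitting time $2^{O(k^\alpha)}\poly(n)$ is either at most $1/2$ or equal to $1$.

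Chain graphs are not cographs. They do have bounded lettericity, a notion recalled in Section~\ref{sec:prelim}, and this alone suffices for a fast algorithm.

\begin{theorem}\label{thm:letter}
For every hereditary class $\G$ of bounded lettericity, $\G$-\pname{Editing}, $\G$-\pname{Deletion} and $\G$-\pname{Completion} are solvable in time $2^{O(\sqrt k\log k)}\poly(n)$.
\end{theorem}

Like the algorithm of~\cite{ddls}, ours first shrink the instance and then divide the vertices into cheap and expensive ones. The main new ingredient is a decomposition of the target cotree into a small \emph{frame} and pieces that can be repeated arbitrarily often without leaving $\G$. If $\G$ is not wide, a piece repeated under disjoint union has at most two vertices, and the pieces can be found by a matching algorithm. If $\G$ is wide, three-vertex pieces suffice to encode \pname{3Sat}.

\section{Preliminaries}\label{sec:prelim}

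\paragraph{Graphs.}
Graphs are finite and simple, and $e(G)=|E(G)|$. For a set $F$ of vertex pairs, $G\triangle F$ is obtained from $G$ by changing the adjacency of the pairs in $F$. We write $A+B$ for the disjoint union of two graphs, $A\vee B$ for their join, and $pA$ for the disjoint union of $p$ copies of $A$. The symbol $\circ$ stands for either of $+$ and $\vee$, and $\bar\circ$ for the other one. A \emph{module} is a vertex set whose members all have the same neighbors outside it.

The class $\G$ is fixed throughout, and hidden constants and degrees of polynomials depend on it. Complementing the input turns $\G$-\pname{Completion} into $\overline\G$-\pname{Deletion}, and $\G$-\pname{Editing} into $\overline\G$-\pname{Editing}.

\paragraph{Cographs.}
A cograph with at least two vertices is either disconnected or has a disconnected complement~\cite{cls}. Splitting it recursively into components or co-components gives its \emph{cotree}. We identify each node with its set of leaves. Inner nodes are labeled $+$ or $\vee$, the labels alternate along every path, and two vertices are adjacent exactly when their lowest common ancestor is labeled $\vee$. Every module with at least two vertices is the union of at least two children of one node. Splitting the nodes further gives a \emph{binary cotree}.

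\paragraph{Letter graphs.}
Let $\Sigma$ be a finite alphabet and $D\subseteq\Sigma^2$. The \emph{letter graph} of a word $w_1\cdots w_n$ has vertices $1,\dots,n$, with $i<j$ adjacent when $(w_i,w_j)\in D$. A class has \emph{bounded lettericity} if one pair $(\Sigma,D)$ produces all its members. Chain graphs arise from $\Sigma=\{a,b\}$ and $D=\{(a,b)\}$.

\begin{proposition}[\cite{damaschke,petkovsek}]\label{prop:finite}
A hereditary class that consists of cographs, or that has bounded lettericity, has finitely many minimal forbidden induced subgraphs.
\end{proposition}

We call these the \emph{obstructions}, and fix $h\ge4$ such that each has at most $h$ vertices.

\paragraph{Types.}
The \emph{type} $\tp(A)$ of a graph $A$ is the set of isomorphism classes of its induced subgraphs with at most $h$ vertices. Thus $A\in\G$ exactly when $\tp(A)$ contains no obstruction. The type of $A\circ B$ depends only on $\tp(A)$ and $\tp(B)$, so $\circ$ acts on types. This operation is commutative, associative and monotone under inclusion, and $\tau\subseteq\tau\circ\sigma$.

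We sometimes give each vertex a \emph{sign} from a fixed finite set. The \emph{signed type} is defined in the same way, with isomorphisms that preserve signs. Let $\lambda$ be the number of signed graphs with at most $h$ vertices. Every type, signed or not, has at most $\lambda$ members.

\section{Hardness}

In this section we prove Theorem~\ref{thm:main}(b). By complementation it suffices to treat deletion and editing for a wide class $\G$ of cographs, and one reduction will serve both problems. Let $\varphi$ be a 3-CNF formula with $m$ clauses. A variable $x$ has $m_x\ge1$ occurrences, numbered from $0$.

Given $G$ and a graph $H$ with $V(H)\subseteq V(G)$, put
\[
\gain(H)=|E(H)\cap E(G)|-|E(H)\setminus E(G)|.
\]
The gain is additive over the components of $H$. If $V(H)=V(G)$, then turning $G$ into $H$ takes $e(G)-\gain(H)$ edits.

\subsection{Removing exceptional components}

A class may allow a few components that it does not allow in large numbers. The first lemma shows that these do no harm.

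\begin{lemma}\label{lem:amplify}
Let $J$ be a graph and let $p,c$ be constants with $pJ\notin\G$. Suppose that from $\varphi$ we can build in polynomial time a graph $G$ with $O(m)$ vertices and edges, and an integer $t\ge0$, such that:
\begin{enumerate}
\item[(i)] if $\varphi$ is satisfiable, then $\G$ packs some spanning subgraph of $G$ with $t$ edges;
\item[(ii)] otherwise every $H\in\G$ on $V(G)$ has gain at most $t+c$, and gain at most $t-1$ if it has no induced $J$.
\end{enumerate}
Then $\G$-\pname{Deletion} and $\G$-\pname{Editing} admit reductions as in Theorem~\ref{thm:main}(b).
\end{lemma}

\begin{proof}
Take a constant $N>p(c+2)^2/2$ and output the graph $NG$ with $k=N(e(G)-t)$. If $\varphi$ is satisfiable, then $k$ deletions suffice by (i).

Suppose it is not, and let $H\in\G$ be a graph on $V(NG)$. Let $q$ be the number of copies of $G$ within which $H$ has an induced $J$. Among any $p$ of these copies, two are joined by an edge of $H$. By Tur\'an's theorem, $H$ has at least $q^2/(2p)-q/2$ edges between different copies, and none of them is an edge of $NG$. Applying (ii) to each copy gives
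\[
\gain(H)\le N(t-1)+(c+1)q+\frac q2-\frac{q^2}{2p}\le Nt-N+\frac{p(c+2)^2}{2}<Nt .
\]
Hence more than $k$ edits are needed.
\end{proof}

\subsection{Classes that pack $P_3$}

Let $\sigma_d(G)$ be the maximum number of edges in a spanning subgraph of $G$ whose components are stars with at most $d$ leaves. Isolated vertices count as stars.

\begin{lemma}\label{lem:stars}
Let $G$ have maximum degree at most $3$ and girth at least $24$, and let $C$ be a connected cograph on $S\subseteq V(G)$. Then $\gain(C)\le\sigma_3(G[S])$. Moreover $\gain(C)\le\sigma_2(G[S])+1$, and $\gain(C)\le\sigma_2(G[S])$ if $C$ has no induced claw $K_{1,3}$.
\end{lemma}

\begin{proof}
We use induction on $s=|S|$, the case $s=1$ being trivial. Write $C=A\vee B$, where $A$ has $a$ vertices and $1\le a\le s/2$.

Suppose $s<24$. Then $G[S]$ is a forest, so $C$ shares $\kappa\le s-1$ edges with $G$. If $a\ge2$, then $e(C)\ge2(s-2)$, and $\gain(C)=2\kappa-e(C)\le\min(2,\kappa)\le\sigma_2(G[S])$. If $a=1$, let $u$ be the vertex of $A$ and let $d\le 3$ be its degree in $G[S]$. Then $C$ has $s-1-d$ new edges at $u$, so $\gain(C)\le d$, and $G[S]$ contains a star with $d$ leaves. If the gain is $3$, then every new edge is incident with $u$, so $u$ and its three neighbors in $G$ induce a claw in $C$. All three claims follow.

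Suppose $s\ge24$. At most $3a$ edges of $G$ run between $A$ and $B$, so the edges of the join contribute at most $6a-a(s-a)\le6-s/2\le-s/4$ to the gain. By induction the components of $A$ and $B$ together contribute at most $\sigma_3(G[S])$. Finally $\sigma_3(G[S])\le\sigma_2(G[S])+s/4$, since we may drop one edge from each claw. Thus $\gain(C)\le\sigma_2(G[S])$.
\end{proof}

\subsubsection{Construction when $\G$ packs the claw}

Here we use the link between star forests and domination, as in~\cite{drss}. For each variable $x$ take a cycle $x_0x_1\cdots x_{24m_x-1}$, and for each clause take one vertex. If occurrence $j$ of $x$ lies in a clause, join the clause vertex to $x_{24j}$ if the occurrence is positive, and to $x_{24j+1}$ otherwise. The resulting graph $G$ has maximum degree at most $3$ and girth at least $24$. Let $g=8\sum_xm_x$ and $t=|V(G)|-g$.

The closed neighborhoods of the $g$ vertices $x_i$ with $i\equiv2\pmod 3$ partition the cycle vertices. So a dominating set of size at most $g$ contains no clause vertex, and it contains exactly a third of each cycle. As it dominates the cycle, that third is a residue class modulo $3$. Reading residue $0$ as true and the other residues as false, we see that $G$ has a dominating set of size at most $g$ exactly when $\varphi$ is satisfiable.

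The number $|V(G)|-\sigma_3(G)$ is the domination number of $G$. Hence $\sigma_3(G)=t$ if $\varphi$ is satisfiable, and $\sigma_3(G)<t$ otherwise. A class that packs the claw packs every union of stars with at most three leaves, which gives (i). By Lemma~\ref{lem:stars} every cograph on $V(G)$ has gain at most $\sigma_3(G)$. This gives (ii) with $J=P_4$, $p=1$ and $c=0$.

\subsubsection{Construction when $\G$ packs $P_3$ but not the claw}

We first build an exact cover instance from the classical gadgets for three-dimensional matching; compare~\cite{df}. For each variable $x$ take elements $x_i$ and \emph{tips} $\hat x_i$ for $i\in\mathbb Z_{2m_x}$, and the triples $\{x_i,x_{i+1},\hat x_i\}$. For each clause $C$ take two elements $C',C''$. If occurrence $j$ of $x$ lies in $C$, add the triple $\{C',C'',\hat x_{2j}\}$ if it is positive, and $\{C',C'',\hat x_{2j+1}\}$ otherwise.

Disjoint triples can cover the elements $x_i$ only by using all odd or all even triples of $x$. Read the first choice as true. Then $\varphi$ is satisfiable exactly when some disjoint triples cover all elements other than tips. Now take three copies of this instance, and for each tip add the triple formed by its three copies. The new instance has an exact cover exactly when $\varphi$ is satisfiable, and each element lies in at most three triples.

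The graph $G$ has a vertex for each element. For each triple $\{u_1,u_2,u_3\}$ add a path $v_1v_2v_3$. Join $v_i$ to $u_i$ by a \emph{wire}, which is a path
\[
v_i=y_0,\ z_1,\ y_1,\ z_2,\ \dots,\ z_6,\ y_6=u_i
\]
with a pendant vertex attached to each $z_j$. Then $G$ has maximum degree at most $3$ and girth at least $24$. Its order is divisible by $3$, and we set $t=2|V(G)|/3$. We have $\sigma_2(G)\le t$, with equality exactly when $V(G)$ can be partitioned into three-vertex paths.

In such a partition each $z_j$ is grouped with its pendant vertex and with one of $y_{j-1},y_j$. The five inner vertices $y_j$ of a wire can be covered in no other way, so the wire takes exactly one of its two ends. The vertices among $v_1,v_2,v_3$ that no wire takes must cover each other. Hence the three wires of a triple take either all of $v_1,v_2,v_3$ or all of $u_1,u_2,u_3$. Elements can be covered only by wires, so the partition gives an exact cover. Conversely, an exact cover gives such a partition.

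This proves (i). For (ii) let $J$ be the claw and choose $p$ with $pJ\notin\G$. Fewer than $p$ components of a graph $H\in\G$ contain a claw. By Lemma~\ref{lem:stars}, $\gain(H)\le\sigma_2(G)+p$, and $\gain(H)\le\sigma_2(G)$ if $H$ is claw-free. So (ii) holds with $c=p$.

\subsection{Classes that pack $K_3$ but not $P_3$}

We use a spaced-out version of the construction of Komusiewicz and Uhlmann~\cite{ku}. Take the cycles $x_0\cdots x_{24m_x-1}$ and the clause vertices as before. If occurrence $j$ of $x$ lies in a clause, join the clause vertex to both ends of $x_{24j}x_{24j+1}$ if the occurrence is positive, and to both ends of $x_{24j+1}x_{24j+2}$ otherwise.

The resulting graph $G$ has maximum degree at most $6$. Its triangles are pairwise edge-disjoint, each contains a clause vertex, and every other cycle has length more than $12$. Give weight $w=1/2$ to cycle vertices and $w=2$ to clause vertices, and let $t=w(V(G))$, which is an integer.

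\begin{lemma}\label{lem:triangles}
Let $C$ be a connected cograph on $S\subseteq V(G)$. Then $\gain(C)\le w(S)+13$. If $C$ is complete, then $\gain(C)\le w(S)$, with equality only if $C$ is an edge of a variable cycle or a triangle of $G$.
\end{lemma}

\begin{proof}
Let $s=|S|$, and let $S$ have $s_1$ cycle vertices and $s_2$ clause vertices. The graph $G[S]$ has at most $s_1$ cycle edges and at most $\min(s_1,6s_2)\le s_1/2+3s_2$ other edges. So $e(G[S])\le w(S)+s$. If $s\ge14$, write $C$ as a join whose smaller side has $a$ vertices. Then $C$ has at least $a(s-a-6)\ge s-7$ new edges. For every $s$ it therefore has at least $s-13$ new edges, which proves the first claim.

Let $C$ be complete, so that $\gain(C)=2e(G[S])-\binom s2$. For $s\ge13$ this is at most $6s-\binom s2\le0$. Let $s\le12$. If $G[S]$ has no triangle, then it is a forest, and $\gain(C)\le(s-1)(4-s)/2\le s/2\le w(S)$. Equality throughout requires $s=2$ and two adjacent cycle vertices. If $G[S]$ has a triangle, then $w(S)\ge(s+3)/2$. All its cycles are edge-disjoint triangles, so $e(G[S])\le3(s-1)/2$. Hence $\gain(C)\le(s-1)(6-s)/2\le(s+3)/2$, with equality only for $s=3$.
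\end{proof}

Each variable cycle has two perfect matchings, and we read the one containing $x_0x_1$ as true. Given a satisfying assignment, take the corresponding matchings and extend one matching edge per clause to a triangle. This spanning subgraph has $t$ edges, and $\G$ packs it.

Conversely, let $H$ be a disjoint union of cliques on $V(G)$ with gain at least $t$. Then every component attains equality in Lemma~\ref{lem:triangles}. So every cycle is perfectly matched and every clause vertex lies in a triangle, and $\varphi$ is satisfiable.

Choose $p$ with $pP_3\notin\G$. Every $H\in\G$ has fewer than $p$ incomplete components, and so has gain at most $t+13p$. Lemma~\ref{lem:amplify} applies with $J=P_3$ and $c=13p$. The three constructions cover all wide classes, which completes the proof of Theorem~\ref{thm:main}(b).

\section{Shrinking the Instance}\label{sec:kernel}

Our algorithms guess $O(\sqrt k)$ vertices at a time, so we first need to reduce the number of vertices to $k^{O(1)}$. This section provides that tool. The use of a modulator follows~\cite{dp,ddls}, and the treatment of modules is in the spirit of~\cite{ghpp}. Everything here applies to all three operations, and we assume $k\ge1$.

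\subsection{The replacement rule}

In this subsection $\G$ may be any class whose obstructions have at most $h$ vertices.

\begin{definition}
A signed set $S\subseteq V(G)$ is \emph{tidy} if vertices of $S$ with equal signs have the same neighbors outside $S$. A tidy set is \emph{reducible} if it has $2k+1$ pairwise disjoint subsets, each with the same signed type as $S$.
\end{definition}

\begin{redrule}\label{rule}
Given a reducible set $S$ and $2k+1$ such subsets, keep in each subset one copy of every member of the signed type. Delete all other vertices of $S$.
\end{redrule}

At most $(2k+1)h\lambda$ vertices of $S$ remain.

\begin{lemma}\label{lem:rule}
Rule~\ref{rule} produces an equivalent instance $(G',k)$. If $F$ is a solution for $G'$, then the set $F'$ of pairs in $F$ that avoid $S$ is a solution for $G$.
\end{lemma}

\begin{proof}
Solutions for $G$ restrict to $G'$ because $\G$ is hereditary. For the converse, $F$ touches at most $2k$ vertices, so what remains of one of the subsets, say $S_0$, is untouched. Let $U$ be any set of at most $h$ vertices of $G$. Replace $U\cap S$ by a copy of it in $S_0$ with the same signs. Since $S$ is tidy, the resulting set induces in $G'\triangle F$ the graph that $U$ induces in $G\triangle F'$. Hence $G\triangle F'$ has no obstruction.
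\end{proof}

A reducible set stays reducible when vertices outside it are deleted. It therefore suffices to partition $V(G)$ into $k^{O(1)}$ single vertices and reducible sets.

\begin{definition}
A \emph{comb} is a sequence of disjoint nonempty signed sets, its \emph{teeth}, such that the union of every run of consecutive teeth is tidy.
\end{definition}

\begin{lemma}\label{lem:comb}
In polynomial time, the vertices of a comb can be partitioned into fewer than $(2k+1)^\lambda$ parts, each a tooth or a reducible set.
\end{lemma}

\begin{proof}
We prove the bound $(2k+1)^j-1$ for a comb whose signed type has at most $j$ nonempty members. The case $j=0$ is the empty comb. Repeatedly cut off the shortest prefix that has the signed type of the whole comb. If this succeeds $2k+1$ times, the whole comb is reducible. Otherwise, set aside the last tooth of each prefix. We obtain at most $2k$ teeth and at most $2k+1$ combs of strictly smaller signed type. Induction gives at most $2k+(2k+1)((2k+1)^{j-1}-1)=(2k+1)^j-1$ parts.
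\end{proof}

\subsection{Obtaining structure}

From now on $\G$ is a class of cographs.

\begin{lemma}\label{lem:module}
In polynomial time, a module $M$ of $G$ that induces a cograph can be partitioned into $k^{O(1)}$ single vertices and reducible sets.
\end{lemma}

\begin{proof}
Take a binary cotree of $G[M]$. Its nodes are modules of $G$, and those with the same type as $M$ form a subtree $T'$ containing the root. If $T'$ has more than $2k$ leaves, then $M$ is reducible, with all signs equal.

Otherwise the nodes with exactly one child in $T'$ form at most $4k$ paths. The other children along one such path, each signed by the label of its parent, form a comb. Its teeth are modules of smaller type than $M$. Every vertex of $M$ lies in one of these combs or in a leaf of $T'$, and such a leaf is a single vertex or the union of two modules of smaller type. Apply Lemma~\ref{lem:comb} to each comb and recurse on the modules of smaller type that remain. The recursion has depth at most $\lambda$ and makes $k^{O(1)}$ calls at each step.
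\end{proof}

\begin{lemma}\label{lem:kernel}
In polynomial time we can either reject $(G,k)$ correctly or compute an equivalent instance $(G',k)$ with $k^{O(1)}$ vertices.
\end{lemma}

\begin{proof}
Find a maximal family of induced $P_4$'s, any two of which share at most one vertex. Each needs its own edit, so we reject if there are more than $k$. Otherwise their union $X$ has at most $4k$ vertices, and every induced $P_4$ has at least two vertices in $X$. We may assume $X\ne V(G)$.

In any cograph containing $X$, the other vertices have at most $4|X|+1$ different neighborhoods in $X$. Indeed, for $X\neq\emptyset$ take a binary cotree and let $t$ be the lowest ancestor of such a vertex that meets $X$. The neighborhood is determined by the label of $t$ and by $t\cap X$, and these intersections form a laminar family. A solution touches at most $2k$ vertices. So we reject if the vertices of $G-X$ have more than $4|X|+2k+1$ neighborhoods in $X$.

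Let $T$ be the cotree of $G-X$, and let $x\in X$. The graph $G-(X\setminus\{x\})$ is also a cograph. Let $Y$ be the parent of $x$ in its cotree, with $x$ removed. Then $Y$ is a module of $G-X$, the vertex $x$ is adjacent to all or none of $Y$, and any other vertex of $G-X$ is adjacent to $x$ exactly when it is adjacent to $Y$. Let $t_x$ be the lowest node of $T$ containing $Y$. It follows that:
\begin{itemize}
\item $x$ is adjacent to all or none of each child of $t_x$;
\item $x$ is adjacent to a vertex $v\notin t_x$ of $G-X$ exactly when the lowest common ancestor of $v$ and $t_x$ is labeled $\vee$.
\end{itemize}

Mark the root and all nodes $t_x$, and close the marked set under lowest common ancestors. This marks $O(k)$ nodes. Let $T^*$ consist of the marked nodes and their ancestors. By the two properties, every node outside $T^*$ is a module of $G$.

At each marked node, group the children outside $T^*$ by their neighborhoods in $X$. The union of a group is a module of $G$, and there are $O(k^2)$ groups in total. The unmarked nodes of $T^*$ form $O(k)$ paths. For each node on such a path, form a tooth from its children outside $T^*$, signed by the label of the node. A vertex $x$ with $t_x$ below the path is adjacent to these teeth according to their signs, and any other $x\in X$ is adjacent to all of them or none. So each path gives a comb whose teeth are modules of $G$.

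These modules and combs, together with $X$ and the marked leaves, partition $V(G)$. Lemmata~\ref{lem:comb} and~\ref{lem:module} refine the partition into $k^{O(1)}$ single vertices and reducible sets, and we apply Rule~\ref{rule} to each of the latter.
\end{proof}

\section{Subexponential Time Algorithms}

We give a forbidden edit the price $k+1$ and an allowed edit the price $1$. For a graph $A$ with $V(A)\subseteq V(G)$, let $\cost(A)$ be the total price of turning $G[V(A)]$ into $A$.

\subsection{Classes of cographs}

We now prove Theorem~\ref{thm:main}(a). By complementation, two cases remain: editing when $\G$ is neither wide nor co-wide, and completion when $\G$ is not co-wide. The case $k=0$ is a membership test. By Lemma~\ref{lem:kernel} we may thus assume that $k\geq 1$ and $n=k^{O(1)}$.

\paragraph{A brief explanation of the algorithm.}
We list subexponentially many vertex sets, among them all the nodes of an optimal cotree that we will need. We then fill a table over these sets and over types. The difficulty is that a node may have many children, so that we cannot try all ways to split it. Instead we guess a frame that fixes the type, and distribute the remaining vertices optimally in polynomial time.

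For the analysis, fix a graph $H\in\G$ on $V(G)$ of minimum cost, assume that this cost is at most $k$, and let $T$ be the cotree of $H$.

\subsubsection{Cheap vertices and candidate sets}

A vertex is \emph{expensive} if more than $\sqrt k$ edits are incident with it, and \emph{cheap} otherwise. The set $W$ of expensive vertices has size at most $2\sqrt k$, and we try all possibilities for it. Write $M^\circ=M\setminus W$ and $H^\circ=H-W$.

\begin{lemma}\label{lem:candidates}
In time $2^{O(\sqrt k\log k)}$ we can list a family $\mathcal A$ of subsets of $V(G)\setminus W$ that contains every node of the cotree of $H^\circ$.
\end{lemma}

\begin{proof}
We list $V(G)\setminus W$ and its one-element subsets. Let $M$ be any other node. Take $u,v$ in different children of $M$, and $z$ in a sibling of $M$. With neighborhoods taken in $H^\circ$,
\[
M=\begin{cases}
N(z)\setminus(N(u)\cap N(v))&\text{if $M$ is labeled $+$,}\\
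(N(u)\cup N(v))\setminus N(z)&\text{if $M$ is labeled $\vee$.}
\end{cases}
\]
To check this, note that a vertex outside the parent of $M$ is adjacent to all or none of $u,v,z$, and that the parent has the opposite label. Each of the three neighborhoods differs from the one in $G-W$ by at most $\sqrt k$ vertices. So there are $n^{O(\sqrt k)}$ possibilities.
\end{proof}

Let $\F$ consist of all sets $A\cup W'$ with $A\in\mathcal A$ and $W'\subseteq W$, together with the vertex sets of the components of all graphs $G[A\cup W']$. We add $V(G)$ if it is missing. Then $|\F|=2^{O(\sqrt k\log k)}$.

For $M\in\F$ and each type $\tau$ of a cograph, we compute a value $f(M,\tau)$, possibly infinite, with two properties.
\begin{description}
\item[Soundness.] If $f(M,\tau)$ is finite, some cograph on $M$ has type contained in $\tau$ and cost at most $f(M,\tau)$.
\item[Completeness.] If $M$ is a node of $T$, then $f(M,\tp(H[M]))\le\cost(H[M])$.
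\end{description}
Soundness holds for every guess of $W$, and completeness for the correct one. We accept if $f(V(G),\tau)\le k$ for some type $\tau$ without obstructions.

The sets are processed in order of size. If $|M^\circ|\le1$, then $|M|\le2\sqrt k+1$ and we try all cotrees on $M$. For the other sets we use frames.

\subsubsection{Frames}

\begin{definition}
A \emph{frame} for $M$ consists of the following.
\begin{itemize}
\item A rooted tree with at most $4(|W|+\lambda^\lambda)$ nodes, whose inner nodes are labeled $+$ or $\vee$ and may have a single child.
\item Pairwise disjoint nonempty proper subsets of $M$ at its leaves. Each is a single vertex of $W$ or a \emph{block}, that is, a member of $\F$ with an assigned type. There are at most $\lambda^\lambda$ blocks.
\item An operation $\circ$ and a set of nodes labeled $\circ$, the \emph{ports}, such that the lowest common ancestor of any two ports is labeled $\circ$.
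\end{itemize}
The types at the leaves determine a type $\tau_t$ for every node $t$. Vertices of $M$ that lie in no leaf are \emph{loose}.
\end{definition}

There are $2^{O(\sqrt k\log k)}$ frames for $M$, since only constantly many leaves are chosen from $\F$.

A port $t$ \emph{absorbs} a type $\sigma$ if $\tau_t\circ\sigma=\tau_t$. To \emph{fill} a frame, partition the loose vertices into \emph{pieces}, choose a cograph on each piece, and attach it as a new child of a port that absorbs a type containing its own. On each block put a cograph whose type is contained in the assigned one. By monotonicity, the result is a cograph on $M$ whose type is contained in that of the root.

We charge each block its value in the table. The pairs between different leaves have a cost fixed by the frame. By the condition on ports, different pieces are always combined by $\circ$. The cost between a piece and the leaves depends only on the piece and its port. Consequently the best filling of either of the following kinds can be found in polynomial time.

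\begin{description}
\item[Small pieces.] Every piece is a single vertex, or two vertices combined by $\bar\circ$. First charge every pair of loose vertices as if it were combined by $\circ$. Give each possible piece its cost towards the leaves at its best port. For a two-vertex piece, add the change in price from reversing that pair. A cheapest partition into singletons and pairs is then found by weighted matching~\cite{edmonds}.
\item[Component pieces.] Here $\circ$ is $+$, and the pieces are the components of the subgraph of $G$ induced by the loose vertices. All of them must belong to $\F$. Pairs between pieces cost nothing. Each piece $P$ independently chooses a port and an absorbed type $\sigma$, minimizing $f(P,\sigma)$ plus its cost towards the leaves.
\end{description}

Let $f(M,\tau)$ be the least value obtained from a frame with root type $\tau$ and a filling of either kind. Only entries for proper subsets of $M$ are used. Soundness follows by induction, and the whole table takes time $2^{O(\sqrt k\log k)}$.

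\subsubsection{Proof of completeness}

Let $M\in\F$ be a node of $T$ with $|M^\circ|\ge2$, and assume completeness for smaller sets. The set $M^\circ$ is a module of $H^\circ$. It is therefore the union of at least two children of a node $M^*$ of the cotree of $H^\circ$. Call these children the \emph{parts}, and let $\circ$ be the label of $M^*$. The parts are the components of $H[M^\circ]$ if $\circ$ is $+$, and its co-components otherwise. A node of $T$ contained in $M$ is \emph{mixed} if it meets at least two parts. In particular $M$ is mixed.

\begin{lemma}\label{lem:mixed}
\begin{enumerate}
\item[(i)] A mixed node labeled $\bar\circ$ has exactly one child containing cheap vertices, and that child is mixed.
\item[(ii)] If $s$ is a child of a mixed node labeled $\circ$, then $s$ is combined by $\circ$ with every cheap vertex of $M\setminus s$.
\item[(iii)] If $s$ is a child of a mixed node, $s$ is not mixed, and $s^\circ\ne\emptyset$, then $s^\circ$ is a part.
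\end{enumerate}
\end{lemma}

\begin{proof}
If two children of a node labeled $\bar\circ$ contain cheap vertices, then its cheap vertices induce a graph of the form $A\mathbin{\bar\circ}B$, and so lie in one part. This proves (i). In (ii), the lowest common ancestor of $s$ and the cheap vertex is either the parent of $s$, or a mixed node with cheap vertices in two children. In both cases it is labeled $\circ$. In (iii), the parent is labeled $\circ$ by (i). By (ii) the set $s^\circ$ is a union of parts, and it meets only one.
\end{proof}

We extract a frame from $T$, starting at $M$. At a mixed node labeled $\bar\circ$ we keep all children. A mixed node $t$ labeled $\circ$ becomes a port. There we keep an inclusion-minimal nonempty set of children that, combined by $\circ$, already have type $\tp(H[t])$. Its other children become pieces attached to $t$. A kept child $s$ is treated as follows.
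\begin{itemize}
\item If $s$ is mixed, we continue at $s$.
\item If $s\subseteq W$, we keep its whole subtree.
\item Otherwise $s$ becomes a block of type $\tp(H[s])$. By Lemma~\ref{lem:mixed}(iii) we have $s^\circ\in\mathcal A$, so $s\in\F$.
\end{itemize}

\begin{lemma}\label{lem:frame}
The result is a frame with $\tau_t=\tp(H[t])$ for every node $t$. Every piece $P$ has a type that its port absorbs.
\end{lemma}

\begin{proof}
The types agree by the choice of the kept children. The lowest common ancestor of two ports is one of them or has two mixed children, so it is labeled $\circ$.

Combine the kept children of a port one at a time. By minimality each of them strictly enlarges the type, so there are at most $\lambda$. If there are at least two, minimality also shows that each has a strictly smaller type than the port. Now consider the tree of kept nodes that contain cheap vertices. By Lemma~\ref{lem:mixed}(i) it branches only at ports. Types do not grow on the way down and they shrink at every branching, so a downward path has at most $\lambda$ branchings. Hence this tree has at most $\lambda^\lambda$ leaves, and the blocks are among them.

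The frame thus has at most $|W|+\lambda^\lambda$ leaves. Only ports can have a single child, and because labels alternate, that child is not a port. This gives the bound on the number of nodes.

Finally, let $P$ be a piece at $t$. The kept children together with $P$ induce a subgraph of $H[t]$. So $\tau_t\subseteq\tau_t\circ\tp(H[P])\subseteq\tp(H[t])=\tau_t$.
\end{proof}

It remains to show that the pieces are of a kind that the algorithm considers. This is the only place where the hypothesis on $\G$ is used.

\begin{lemma}\label{lem:pieces}
If $\circ$ is $+$ and $\G$ is not wide, or if $\circ$ is $\vee$ and $\G$ is not co-wide, then the pieces are small pieces. If $\circ$ is $+$ and the problem is $\G$-\pname{Completion}, then they are component pieces.
\end{lemma}

\begin{proof}
Let $P$ be a piece at the port $t$. By Lemma~\ref{lem:frame}, combining $H[t]$ by $\circ$ with any number of copies of $H[P]$ gives a graph of type $\tp(H[t])$, and hence a member of $\G$.

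Suppose that $\circ$ is $+$. Then $H[P]$ is connected and $\G$ packs it. A connected graph on at least three vertices has an induced $P_3$ or $K_3$. So if $\G$ is not wide, $H[P]$ is a vertex or an edge. The case of $\vee$ follows by complementation.

Now consider completion, where $E(G)\subseteq E(H)$, with $\circ$ equal to $+$. Suppose $P$ splits into nonempty sets $P_1,P_2$ with no edge of $G$ between them. Remove from $H$ the edges between $P_1$ and $P_2$; there is at least one. The new graph on $t$ is isomorphic to an induced subgraph of $H[t]+H[P]$, so its type is contained in $\tp(H[t])$. By monotonicity the whole graph remains in $\G$. It still contains $G$ and has smaller cost, a contradiction. So $G[P]$ is connected. Different pieces are nonadjacent in $H$, and hence they are the components of the subgraph of $G$ on the loose vertices.

To see that $P\in\F$, let $y\in M^*\setminus P$. If $y\in M$, then $y$ has no neighbor in $P$ by Lemma~\ref{lem:mixed}(ii). If $y\notin M$, then $y$ has no neighbor in $M^\circ$, because $M^*$ is labeled $+$. As $M$ is a module of $H$, it has none in $P$ either. Thus $P$ is a component of $G[M^*\cup(P\cap W)]$, and $M^*\in\mathcal A$.
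\end{proof}

In both of our cases Lemma~\ref{lem:pieces} applies, whichever operation $\circ$ is. All blocks and all component pieces are nodes of $T$ that belong to $\F$ and are smaller than $M$. By induction, the value computed for this frame is at most $\cost(H[M])$. This proves completeness, and with it Theorem~\ref{thm:main}(a).

\subsection{Classes of bounded lettericity}

We finally prove Theorem~\ref{thm:letter}. Here a word takes the place of the cotree.

The words whose letter graphs lie in $\G$ form a language closed under taking subsequences. By a standard consequence of Higman's lemma (see~\cite{abj}), such a language is a finite union of products of factors of the form $A^*$, with $A\subseteq\Sigma$, or $\{a,\varepsilon\}$, with $a\in\Sigma$. We treat each product separately and give each factor its own copies of its letters. The adjacency between letters of different factors is then fixed, so we can write it into $D$ for both orders of the pair. After this change the target graphs are the letter graphs of \emph{all} words over the new alphabet $\Sigma$, except that certain \emph{rare} letters may be used at most once.

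\begin{lemma}\label{lem:word}
A solution of cost at most $k$, together with a word for the resulting graph, can be found in time $n^{O(\sqrt k+1)}$ if one exists.
\end{lemma}

\begin{proof}
Fix a word for a solution $H$. Let $W$ consist of the expensive vertices and those with rare letters, and let $H^\circ=H-W$. Guess $W$, its letters and its order. The \emph{slot} of a vertex $v\notin W$ is its letter together with the number of vertices of $W$ before it. There are $O(\sqrt k+1)$ slots. The slot $s$ of $v$ determines the cost $d(v,s)$ of the pairs between $v$ and $W$.

\emph{Normalizing the word.} Two vertices of $H^\circ$ are \emph{twins} if they have the same neighbors apart from each other. This is an equivalence relation, and each class is a clique or an independent set. In each class $C$, choose one \emph{leader} for every slot that $C$ uses. A leader is \emph{open} if another vertex of $C$ has the same letter.

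Move every non-leader $v\in C$ directly behind an open leader of $C$ whose slot minimizes $d(v,\cdot)$, and give it that leader's letter. Use a fixed numbering of $V(G)$ to break ties and to order the followers of each leader. The leader of the old slot of $v$ is open, so the cost towards $W$ does not increase. Each follower becomes a copy of its leader, and two vertices with the letter of an open leader are adjacent exactly when $C$ is a clique. So $H^\circ$ does not change.

\emph{Listing the prefixes.} Cut the normalized word at any point, and let $P$ and $Q$ be the vertices of $H^\circ$ before and after the cut. The first and last occurrence of each letter in $P$, and likewise in $Q$, are the \emph{anchors}. Guess the anchors, their letters and sides, and their neighborhoods in $H^\circ$. They are cheap, so there are $n^{O(\sqrt k+1)}$ choices. Group the other vertices of $H^\circ$ by their neighbors among the anchors. This gives $O(1)$ groups.

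If $u\in P$ and $v\in Q$ lie in the same group, then they are twins. Indeed, let $y\in P\setminus\{u\}$. If $y$ precedes $u$, let $z$ be the first occurrence of the letter of $y$ in $P$, and otherwise let $z$ be the last. Each of $u$ and $v$ is adjacent to $y$ exactly when it is adjacent to $z$, and they agree on $z$. The case $y\in Q\setminus\{v\}$ is symmetric.

For each group, guess whether it lies in $P$, lies in $Q$, or meets both. A group meeting both lies within one twin class. For that class, guess the leaders, their slots and sides, and which of them are open. This determines the leader of every other vertex in the group. Followers are on the side of their leader, except that the cut may divide the followers of one leader. We guess that leader and the point of division. Thus $P$ belongs to a list of $n^{O(\sqrt k+1)}$ sets.

\emph{Dynamic programming.} A state consists of a listed set $P$, the number $i$ of vertices of $W$ placed so far, and for each letter $b$ either a set $P_b\subseteq P$ or the mark ``finished''. The set $P_b$ is meant to contain the vertices of $P$ adjacent to a later vertex with letter $b$. If $b$ occurs in $Q$, this is the neighborhood in $P$ of an anchor, and otherwise we mark $b$ as finished. So $n^{O(\sqrt k+1)}$ states include all those of the normalized word.

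One kind of transition increases $i$ at no cost. The other appends a vertex $v\notin P\cup W$ with a letter $a$ that is neither rare nor finished. It costs $d(v,(a,i))$ plus the price of making $P_a$ the neighborhood of $v$ in $P$. It adds $v$ to the sets $P_b$ with $(a,b)\in D$, and it may mark further letters as finished. Every path from a state with $P=\emptyset$ and $i=0$ to a state with all vertices placed spells a word. The cost of the word is the length of the path plus the fixed cost inside $W$. The normalized word is such a path, so a shortest path computation finds a solution.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:dummy}]
\end{proof}
\vspace{-3.2em}
\begin{proof}[Proof of Theorem~\ref{thm:letter}]
For $k=0$, Lemma~\ref{lem:word} runs in polynomial time and produces a word for any member of $\G$. Let $k\ge1$. We insert the vertices of $G$ one at a time and maintain a solution of size at most $k$. If some induced subgraph has none, then neither has $G$.

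Suppose we have a solution $F$ for the current graph and insert a vertex $x$. Compute a word for the edited graph without $x$. The at most $2k$ vertices touched by $F$ cut this word into at most $2k+1$ intervals. Sign each vertex of an interval by its letter and by whether it is adjacent to $x$. In the unedited graph with $x$, each interval is then a comb whose teeth are single vertices.

By Lemmata~\ref{lem:comb} and~\ref{lem:rule}, we obtain an equivalent instance with $k^{O(1)}$ vertices. Lemma~\ref{lem:word} solves it in time $2^{O(\sqrt k\log k)}$, and Lemma~\ref{lem:rule} lifts the solution back.
\end{proof}

\section{Conclusion}

For hereditary classes of cographs, we have shown that the parameterized complexity of edge modification is decided by four families of graphs: unions of $P_3$'s, unions of triangles, and their complements. The first two make deletion hard, the last two make completion hard, and any of them makes editing hard. In their absence a subexponential algorithm exists. Bounded lettericity is a second sufficient condition, and it covers both classes treated in~\cite{ddls}.

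The criterion does not extend verbatim to all hereditary classes. Forests are wide, yet deletion to forests is polynomial. The $C_4$-free graphs are not co-wide, yet completion to them is as hard as \pname{3Sat}~\cite{dfpv}. Our theorems also do not cover completion to chordal or interval graphs. A natural next step is a dichotomy for classes of bounded clique-width with finitely many obstructions. Finally, our constants grow very quickly with the size of the obstructions, and we have made no attempt to reduce them.

\end{document}
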